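# A functorial small object argument for proper classes of morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be any class of morphisms in a locally presentable category, each an epimorphism followed by a $\mu$-presentable morphism for a fixed $\mu$. We prove, without large cardinals, that $M$ admits a functorial cellular small object argument, and that the weak factorization system it generates underlies an algebraic one. This strengthens theorems of Hébert and of Adámek, Hébert and Sousa. The method extends to other cocomplete categories: whenever a set $I$ permits Quillen's argument, every class of pushouts of members of $I$ admits functorial cellular factorizations. We also determine when the systems in the locally presentable case are generated by a set, which answers a question of Hébert.

## 1. Introduction

We work in Gödel–Bernays set theory with global choice. Categories are locally small. For a class $M$ of morphisms of a cocomplete category $\mathcal C$, we write:

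- $\mathrm{Po}(M)$ for the pushouts of members of $M$;
- $\mathrm{Cell}(M)$ for the transfinite composites of such pushouts;
- $\mathrm{Cof}(M)$ for the retracts of these in the categories $A/\mathcal C$;
- $M^\square$ and $M^\perp$ for the morphisms with the right lifting property, respectively the unique right lifting property, against $M$.

A *square* $m\to g$ is a morphism of the arrow category $\mathcal C^\to$. A *functorial factorization* is a functor from arrows to composable pairs that is a section of composition. A morphism $A\to B$ is *$\mu$-presentable* if it is a $\mu$-presentable object of $A/\mathcal C$. In a locally $\mu$-presentable category these are exactly the pushouts of morphisms between $\mu$-presentable objects [H04]. Their domains can be arbitrarily large.

### Known results

Let $I$ be a set whose domains are small relative to $\mathrm{Cell}(I)$. Quillen's argument gives functorial $(\mathrm{Cell}(I),I^\square)$-factorizations [Hi, §10.5]. Adámek, Herrlich, Rosický and Tholen [AHRT] proved a small object argument for sets in locally ranked categories. Garner [G] constructed algebraic weak factorization systems from small generating data.

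For proper classes, the main results are the following.

1. Chorny [Ch] treats classes whose domains have a common smallness bound and which satisfy a cosolution set condition.
2. Hébert [H05, Theorem 1.6] starts with a class $M$ of $\mu$-presentable morphisms in a locally $\mu$-presentable category. He enlarges it to the class $N$ of all $\mu$-presentable morphisms with respect to which every $M$-injective object is injective. He shows that $N$ generates a functorial weak factorization system, and proves an orthogonal analogue. He asks when the weak system is generated by a set [H05, 1.7(2)].
3. Adámek, Hébert and Sousa [AHS] call a class *quasi-presentable* if, for some $\mu$, each member is either $\mu$-presentable or an epimorphism. For such a class $M$ in a locally presentable category, they show that every object has a weak reflection in $\mathrm{Cell}(M)$ into the $M$-injective objects, and that the orthogonal objects are reflective. Extending [FK], they also treat the union of a set and a class of quotient maps in a locally bounded category. Applied to slice categories, these results factor each individual morphism.

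### Results

**Theorem A.** *Let $\mathcal C$ be locally presentable and $\mu$ a regular cardinal. Let $M$ be any class of morphisms of the form $pe$, with $e$ an epimorphism and $p$ a $\mu$-presentable morphism. Then:*

1. *there is a functorial $(\mathrm{Cell}(M),M^\square)$-factorization;*
2. *$(\mathrm{Cof}(M),M^\square)$ underlies an algebraic weak factorization system;*
3. *$M^\perp$ is the right class of an orthogonal factorization system.*

Hébert's weak factorization theorem is part 1 applied to his class $N$.

Theorem A is a case of a more general result. A *quotient class* is a class of epimorphisms that contains the isomorphisms, is closed under pushout and under finite and transfinite composition, and has only a set of members with any given domain, up to isomorphism. Such a class is also closed under wide pushouts.

Fix a set $I$ of morphisms, quotient classes $\mathcal E\subseteq\mathcal Q$, and a limit ordinal $\lambda$. A *test chain* is a continuous chain $(X_\alpha)_{\alpha\le\lambda}$ with links in $\mathrm{Cell}(I\cup\mathcal Q)$. Write $x_\alpha:X_\alpha\to X_\lambda$. A *stage* of a morphism $e:X_\lambda\to Y$ is a factorization
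$$e x_\alpha=yq\qquad(\alpha<\lambda,\ q\in\mathcal Q).$$
Consider the following conditions, for all test chains and all $e:X_\lambda\to Y$ in $\mathcal E$.

- **(S)** Every morphism from the domain of a member of $I$ to $Y$ factors through $y$ for some stage of $e$.
- **(C)** A morphism $x:X_\lambda\to Z$ factors through $e$ provided that $xx_\alpha$ factors through $q$ for every stage of $e$.

Call $(I,\mathcal E)$ *admissible* if (S) holds for some $\mathcal Q$ and $\lambda$. Call it *continuous* if (S) and (C) both hold for some $\mathcal Q$ and $\lambda$.

**Theorem B.** *Let $\mathcal C$ be cocomplete and $(I,\mathcal E)$ admissible. Let $M$ be any class of morphisms $pe$ with $e\in\mathcal E$ and $p\in\mathrm{Po}(I)$.*

*(a) $(\mathrm{Cof}(M),M^\square)$ is a weak factorization system with a functorial factorization.*

*(b) If $M\subseteq\mathrm{Po}(I)\cup\mathcal E$, or if $(I,\mathcal E)$ is continuous, there is a functorial $(\mathrm{Cell}(M),M^\square)$-factorization.*

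*(c) If $\mathcal C$ is complete, the system underlies an algebraic weak factorization system.*

*(d) Let $\nabla$ denote codiagonals. If $(I\cup\nabla I,\mathcal E)$ is admissible, then $(\mathrm{Cof}(M\cup\nabla M),M^\perp)$ is an orthogonal factorization system.*

The factorization functors in (b) and (c) are not claimed to agree. Section 2 verifies the hypothesis in four settings.

| Setting | $I$ | $\mathcal E$ |
|---|---|---|
| locally presentable | any set | all epimorphisms |
| locally bounded | any set | the given quotient maps |
| locally ranked | a set whose domains have a common rank | isomorphisms |
| cocomplete | any set permitting Quillen's argument | isomorphisms |

**Theorem C.** *For $\mathcal C$ and $M$ as in Theorem A, the following are equivalent:*

1. *$M^\square=J^\square$ for some set $J$;*
2. *$M^\square=M_0^\square$ for some set $M_0\subseteq M$;*
3. *$M^\square$ is closed under $\kappa$-filtered colimits in $\mathcal C^\to$ for some regular $\kappa$.*

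*These conditions hold for all such $\mathcal C$ and $M$ if and only if Vopěnka's principle holds. If the principle fails, they already fail for one of Hébert's systems with $\mu=\omega$.*

A different criterion for generation by a set, valid for arbitrary cellularly closed classes, is given in [CKR].

### What is new

To my knowledge, Theorems A and B go beyond the earlier results in three ways.

- **The conclusion is stronger.** The factorizations are functorial and cellular at once, and the system is algebraic. The class $M$ is not enlarged.
- **The classes are more general.** If Vopěnka's principle fails, some systems in Theorem A are generated by no quasi-presentable class (Example 7.2). By Theorem C, such an example requires this assumption.
- **The categories are more general.** Arbitrary subclasses of $\mathrm{Po}(I)$ are allowed outside the locally presentable setting. With no set-theoretic assumption, this gives a system on topological spaces that is not generated by a set together with a class of epimorphisms (Example 7.1).

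For the classes treated in [AHS], I claim no novelty for non-functorial factorizations or for the orthogonal statement. Example 7.3 shows that the order of $p$ and $e$ cannot be reversed.

The difficulty is that a lifting problem with a large domain need not appear at any earlier stage of a chain. One can iterate up to an ordinal depending on the morphism, but this does not define a functor. Instead we build a functorial *set* of possible cells, independent of $M$, and use $M$ to select a canonical subcomplex. The use of partially ordered families of cells is related to the fat small object argument [MRV]. The use of quotients of the stages follows [K] and [AHRT].

## 2. Admissible pairs

The following lemma is standard.

**Lemma 2.1.** *Let $\mathcal C$ be locally $\kappa$-presentable, with $\kappa$ uncountable and regular. Every epimorphism $e$ is a $\kappa$-filtered colimit in $\mathcal C^\to$ of epimorphisms between $\kappa$-presentable objects.*

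*Proof.* The arrow $e$ is the colimit of the canonical $\kappa$-filtered diagram of squares $\varepsilon\to e$, where $\varepsilon$ has $\kappa$-presentable domain and codomain. It suffices to show that every object $\varepsilon_0\to e$ of this diagram maps to one whose arrow is epic.

Cokernel pairs commute with colimits, and the two maps of the cokernel pair of $e$ are equal. So, given $\varepsilon_n:C_n\to D_n$ over $e$, there is $\varepsilon_n\to\varepsilon_{n+1}$ in the diagram such that $D_n\to D_{n+1}$ equalizes the cokernel pair of $\varepsilon_{n+1}$. Then $\operatorname{colim}_n\varepsilon_n$ is epic. Its domain and codomain are $\kappa$-presentable because $\kappa>\omega$. ∎

**Proposition 2.2.** *Let $I$ be a set of morphisms in a cocomplete category $\mathcal C$.*

1. *If $\mathcal C$ is locally presentable, then $(I,\mathrm{Epi})$ is continuous.*
2. *If the domains of $I$ are small relative to $\mathrm{Cell}(I)$, then $(I,\mathrm{Iso})$ is admissible.*

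*Now let $(\mathcal Q,\mathcal N)$ be a proper factorization system such that $\mathcal C$ is $\mathcal Q$-cowellpowered, and let $\lambda$ be regular.*

3. *(Bounded case.) Suppose that every map from a domain of $I$ to the union of a $\lambda$-chain of $\mathcal N$-subobjects factors through one of them. Then $(I,\mathcal Q)$ is admissible.*
4. *(Ranked case.) Suppose this only when the union is also the colimit of the chain. Then $(I,\mathrm{Iso})$ is admissible.*

*Proof.* (1) The epimorphisms form a quotient class, since $\mathcal C$ is cowellpowered [AR, 1.58]. Take $\mathcal Q=\mathrm{Epi}$. Choose an uncountable regular $\lambda$ such that $\mathcal C$ is locally $\lambda$-presentable and the domains of $I$ are $\lambda$-presentable.

Write $e:X_\lambda\to Y$ as in Lemma 2.1, with cocone $(a_i,b_i):\varepsilon_i\to e$. Factor $a_i$ through some $X_\alpha$, and push $\varepsilon_i$ out to $X_\alpha$. This gives a stage $ex_\alpha=y_iq_i$ such that $b_i$ factors through $y_i$. Every map from a domain of $I$ to $Y$ factors through some $b_i$, which proves (S).

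If $x$ satisfies the premise of (C), then each $xa_i$ factors through $\varepsilon_i$. These factorizations are unique, hence compatible. So $x$ factors through $e$.

(2) Take $\mathcal Q=\mathrm{Iso}$ and a sufficiently large regular $\lambda$.

(3) Factor $ex_\alpha=y_\alpha q_\alpha$ with $q_\alpha\in\mathcal Q$ and $y_\alpha\in\mathcal N$. The $y_\alpha$ form a chain of subobjects of $Y$. If $n\in\mathcal N$ contains them all, then $e$ factors through $n$. Since $e\in\mathcal Q$, the morphism $n$ is invertible. So the union is $Y$, and (S) follows.

(4) We may take $e=1$ and factor as in (3). The $q_\alpha$ are epic and $(x_\alpha)$ is a colimit cocone, so $(y_\alpha)$ is a colimit cocone. Again (S) follows. ∎

To deduce Theorem A from Theorem B, enlarge $\mu$ so that $\mathcal C$ is locally $\mu$-presentable. Let $I$ represent the morphisms between $\mu$-presentable objects, and apply Proposition 2.2(1) to $I$ and to $I\cup\nabla I$.

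## 3. The universal complex

In Sections 3–5, fix $I,\mathcal E,\mathcal Q,\lambda$ satisfying (S), and also (C) in the continuous case. Add the identity $1_0$ of the initial object to $I$; this affects neither condition. Choose a representative of each isomorphism class of $\mathcal Q$-quotients of each object. Quotients occurring in cells are always replaced by these representatives.

### Cells and realizations

Fix $f:A\to B$. We define a set $U(f)$ of *cells*, each with a height $\alpha\le\lambda$. Write $U_\alpha$ for the set of cells of height less than $\alpha$. A cell $c$ of height $\alpha$ has a boundary $\partial c\subseteq U_\alpha$. A set $K$ of cells is *closed* if $\partial c\subseteq K$ for all $c\in K$.

Simultaneously we define, for each closed $K$, a factorization of $f$:
$$A\xrightarrow{\ \iota\ }|K|\xrightarrow{\ r_K\ }B.$$

Suppose this has been done for the closed subsets of $U_\alpha$. Consider data
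$$\partial c\subseteq U_\alpha\text{ closed},\qquad q:|\partial c|\to Q\text{ in }\mathcal Q,\qquad z:C\to D\text{ in }I,\qquad u:C\to Q.$$
A *solution* of these data over $x:|\partial c|\to Z$ is a morphism $s:D\to Z$ such that
$$x=\bar xq\quad\text{and}\quad sz=\bar xu$$
for some $\bar x:Q\to Z$, which is necessarily unique. Solutions correspond to extensions of $x$ along
$$j_c:|\partial c|\xrightarrow{\ q\ }Q\longrightarrow Q\amalg_CD.$$

A *cell of height $\alpha$* is a tuple
$$c=(\alpha,\partial c,q,z,u,v),$$
where $v:D\to B$ is a solution over $r_{\partial c}$. It is a *quotient cell* if $z=1_0$. At height $\lambda$ we allow only quotient cells with $q\in\mathcal E$. The cells of each height form a set.

A quotient cell has at most one solution over $x$. It has one exactly when $x$ factors through $q$.

For closed $K$, a *$K$-family in $Z$* consists of a morphism $A\to Z$ and morphisms $s_c:D_c\to Z$ for $c\in K$. We require, for each $c\in K$, that the restriction to $\partial c$ is a $\partial c$-family and that $s_c$ is a solution of $c$ over the corresponding morphism $|\partial c|\to Z$. This refers only to earlier steps of the recursion.

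Define $|K|$ to be a chosen object representing $K$-families, with universal family $(\iota,(\chi_c)_{c\in K})$. To see that it exists, well-order $K$ by nondecreasing height. All initial segments are closed. The empty segment is represented by $A$, adding a cell $c$ amounts to a pushout of $j_c$, and at limits we take colimits.

Finally, $(f,(v_c)_{c\in K})$ is a $K$-family in $B$, and it defines $r_K$. This completes the recursion.

Restriction of families gives canonical morphisms $|K|\to|L|$ for closed $K\subseteq L$. The construction shows:

- **(R1)** The morphisms $\iota$ and $\chi_c$, for $c\in K$, are jointly epic.
- **(R2)** $|K|\to|L|$ is a transfinite composite of pushouts of the $j_c$ with $c\in L\setminus K$.
- **(R3)** Realization sends the union of a nonempty chain of closed sets to a colimit.

Put $K_\alpha=K\cap U_\alpha$. Then $(|K_\alpha|)_{\alpha\le\lambda}$ is a test chain, and $|K_\lambda|\to|K|$ lies in $\mathcal E$.

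If $\partial c\subseteq K$, a solution of $c$ over $x:|K|\to Z$ means a solution over the restriction of $x$ to $|\partial c|$.

### Functoriality

Let $\varphi=(a,b):f\to f'$ be a square. By recursion on height we define cells $\varphi c\in U(f')$ with $\partial(\varphi c)=\varphi(\partial c)$, and morphisms $\varphi_K:|K|\to|\varphi K|$ satisfying
$$\varphi_K\iota=\iota a,\qquad \varphi_K\chi_c=\chi_{\varphi c}.\tag{1}$$
By (R1), these morphisms commute with the canonical ones, and $r_{\varphi K}\varphi_K=br_K$.

Given $c=(\alpha,\partial c,q,z,u,v)$, let $q'$ be the representative pushout of $q$ along $\varphi_{\partial c}$. Write $q'\varphi_{\partial c}=hq$, and put
$$\varphi c=(\alpha,\varphi(\partial c),q',z,hu,bv).$$
The universal property of this pushout gives:

**(T)** The solutions of $\varphi c$ over $x$ are exactly the solutions of $c$ over $x\varphi_{\partial c}$.

By (T), $bv$ is a solution over $r_{\varphi(\partial c)}$, so $\varphi c$ is a cell. Also by (T), $(\iota a,(\chi_{\varphi c})_{c\in K})$ is a $K$-family in $|\varphi K|$. It defines $\varphi_K$.

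Identity squares act as identities, and
$$(\psi\varphi)c=\psi(\varphi c),\qquad(\psi\varphi)_K=\psi_{\varphi K}\varphi_K.\tag{2}$$
This follows by induction on height. For the first equation, pushouts paste, isomorphic quotients have the same representative, and $h$ is determined by $q'\varphi_{\partial c}=hq$ because $q$ is epic. The second equation then follows from (1) and (R1).

## 4. Proof of Theorem B(a) and (b)

### Moves

Let $K$ be closed, and let $S$ be a set of cells whose boundaries lie in $K$. We allow $S$ to meet $K$. Let $K[S]$ be the object obtained from $|K|$ by attaching a new copy of $j_c$ for each $c\in S$. A morphism $K[S]\to Z$ is thus a morphism $x:|K|\to Z$ together with a solution over $x$ of each $c\in S$.

Call $S$ a *move on $K$* if it contains at most one non-quotient cell and $|K|\to K[S]$ lies in $\mathrm{Po}(M)$.

**Lemma 4.1.** *Let $S$ be a move on $K$.*

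1. *$|K\cup S|$ is a retract of $K[S]$ under $|K|$. They are isomorphic under $|K|$ if $S\cap K$ consists of quotient cells.*
2. *If $\varphi:f\to f'$ is a square and $L\supseteq\varphi K$ is closed, then $\varphi S$ is a move on $L$.*

*Proof.* (1) We have $|K\cup S|\cong K[S\setminus K]$. Each $c\in S\cap K$ has the solution $x\chi_c$ over $x:|K|\to Z$, naturally in $Z$. For a quotient cell this is the only solution. Apply the Yoneda lemma.

(2) The map $\varphi$ preserves $z$. So among the cells of $S$ it can identify only quotient cells, whose solutions are unique. By (T), $|L|\to L[\varphi S]$ is therefore the pushout of $|K|\to K[S]$ along $|K|\to|L|$. ∎

We run the argument in three variants, which differ in the moves they *permit*.

- **(V1)** For part (a), all moves are permitted.
- **(V2)** When $M\subseteq\mathrm{Po}(I)\cup\mathcal E$, only one-element moves are permitted.
- **(V3)** In the continuous case, only moves whose cells have height less than $\lambda$ are permitted.

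In each variant, Lemma 4.1(2) sends permitted moves to permitted moves.

A closed set is *reachable* if it is the last term of a continuous well-ordered chain starting at $\varnothing$ whose steps are $K\subseteq K\cup S$, with $S$ a permitted move on $K$. A closed set is *saturated* if it contains every permitted move on it.

**Lemma 4.2.** *There is a unique reachable saturated set $W(f)\subseteq U(f)$. It is contained in every saturated set. For every square $\varphi:f\to f'$ we have $\varphi W(f)\subseteq W(f')$.*

*Proof.* Start at $\varnothing$, keep making permitted moves that add a cell, and take unions at limits. Since $U(f)$ is a set, this stops at a reachable saturated set.

Suppose $K\subseteq U(f)$ is reachable and $L\subseteq U(f')$ is saturated. Induction along a chain reaching $K$, using Lemma 4.1(2), gives $\varphi K\subseteq L$. The remaining assertions follow, taking $\varphi=1$ for uniqueness and minimality. ∎

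By (1), (2) and Lemma 4.2,
$$A\xrightarrow{\ \iota\ }|W(f)|\xrightarrow{\ r_{W(f)}\ }B$$
is a functorial factorization. A square $\varphi$ acts by $|W(f)|\to|\varphi W(f)|\to|W(f')|$. It remains to identify the two factors. Write $W=W(f)$ and $X=|W|$.

### The right factor

**Lemma 4.3.** *In each variant, $r_W\in M^\square$.*

*Proof.* Take a square $m\to r_W$ with $m\in M$, and push $m$ out along its top morphism. We obtain
$$X\xrightarrow{\ e\ }Y\xrightarrow{\ p\ }Y'\xrightarrow{\ r'\ }B,\qquad r'pe=r_W.$$
Here $pe\in\mathrm{Po}(M)$, $e\in\mathcal E$, and $p$ is the pushout of some $z:C\to D$ in $I$ along some $u:C\to Y$. Let $w:D\to Y'$ be the other pushout morphism. It suffices to find $\rho:Y'\to X$ with $\rho pe=1$ and $r_W\rho=r'$.

The composite $\bar e:|W_\lambda|\to X\to Y$ lies in $\mathcal E$, and $r_{W_\lambda}$ factors through it. So it defines a quotient cell $t$ of height $\lambda$ with boundary $W_\lambda$. Since $|W_\lambda|\to X$ is epic, $t$ has a solution over $x:X\to Z$ exactly when $x$ factors through $e$.

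By (S), there are a stage $|W_\alpha|\xrightarrow{q}Q\xrightarrow{y}Y$ of $\bar e$ and a morphism $u_0:C\to Q$ with $yu_0=u$. Put
$$c=(\alpha,W_\alpha,q,z,u_0,r'w).$$
This is a cell, because $r_{W_\alpha}=r'pyq$ and $r'pyu_0=r'wz$. If $x=\bar xe$, the solutions of $c$ over $x$ are the morphisms $s$ with $sz=\bar xu$.

Consequently $S=\{t,c\}$ satisfies $W[S]\cong Y'$ under $X$. So it is a move on $W$, permitted in (V1). For the other variants we change $S$ without changing $W[S]$.

- In (V2), if $m\in\mathrm{Po}(I)$, take $e=1$ and $S=\{c\}$. If $m\in\mathcal E$, take $z=1_0$ and $S=\{t\}$.
- In (V3), replace $t$ by the set of quotient cells given by all stages of $\bar e$. A stage at $\beta$ gives a cell of height $\beta$ with boundary $W_\beta$. By (C), these cells all have solutions over $x$ exactly when $t$ does.

Saturation gives $S\subseteq W$. So every $d\in S$ has the solution $\chi_d$ over $1_X$. These solutions define $\rho:Y'\cong W[S]\to X$ with $\rho pe=1$.

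We have $r_W\rho w=r'w$. Indeed $\rho w=\chi_c$ when $c\in S$, and $D=0$ otherwise. As $pe$ and $w$ are jointly epic, $r_W\rho=r'$. ∎

### The left factor in (V1)

By Lemma 4.1(1), $\iota$ is the composite of a continuous chain $(Z_\beta)$ in which each link $Z_\beta\to Z_{\beta+1}$ is a retract, under $Z_\beta$, of some $Z_\beta\to P_\beta$ in $\mathrm{Po}(M)$.

We build a chain $(Y_\beta)$ having $(Z_\beta)$ as a retract. Put $Y_0=Z_0$ and $Y_{\beta+1}=Y_\beta\amalg_{Z_\beta}P_\beta$, and take colimits at limits. The section at $\beta+1$ is $Z_{\beta+1}\to P_\beta\to Y_{\beta+1}$. The retraction is induced by $Y_\beta\to Z_\beta\to Z_{\beta+1}$ and $P_\beta\to Z_{\beta+1}$. The links of $(Y_\beta)$ lie in $\mathrm{Po}(M)$, so $\iota\in\mathrm{Cof}(M)$.

Members of $\mathrm{Cof}(M)$ lift against $M^\square$. Conversely, if $f$ lifts against $M^\square$, then lifting against $r_W$ exhibits $f$ as a retract of $\iota$. This proves (a).

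### The left factor in (V2)

A one-element move either adds nothing or is disjoint from the current set. By Lemma 4.1(1), $\iota\in\mathrm{Cell}(M)$.

### The left factor in (V3)

By transfinite recursion and (R3), it suffices to prove the following claim.

*For every closed $K\subsetneq W$ there is a closed $K'$ with $K\subsetneq K'\subseteq W$ such that $|K|\to|K'|$ lies in $\mathrm{Po}(M)$.*

By Lemma 4.2, $K$ is not saturated. Choose a permitted move $S\not\subseteq K$ on $K$. It is also a permitted move on $W$, so $S\subseteq W$. If $S\cap K$ consists of quotient cells, take $K'=K\cup S$.

Otherwise the non-quotient cell $c=(\alpha,\partial c,q,z,u,v)$ of $S$ already lies in $K$, and there is a quotient cell $t\in S\setminus K$. We use $t$ to make an unused copy of $c$.

Let $G=\partial c\cup\partial t\cup\{t\}$, which is closed. Choose $\beta<\lambda$ above the heights of $c$ and $t$. Push $q$ out along $|\partial c|\to|G|$ to obtain $q'$, and let $u'$ be the resulting image of $u$. Put
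$$c'=(\beta,G,q',z,u',v).$$
As in (T), $c'$ and $c$ have the same solutions over every morphism out of $|G|$. In particular $c'$ is a cell.

All cells of $K\cup S$ have boundary in $K$, whereas $t\in\partial c'\setminus K$. Hence $c'\notin K\cup S$. The set $K'=K\cup S\cup\{c'\}$ is closed. A $K'$-family is a morphism $x:|K|\to Z$ over which the quotient cells of $S$ have solutions, together with a further solution of $c$. Therefore $|K'|\cong K[S]$ under $|K|$.

Finally, $S'=(S\setminus\{c\})\cup\{c'\}$ satisfies $W[S']\cong W[S]$ under $X$. So $S'$ is a permitted move on $W$, and $c'\in W$. This proves the claim, and with it (b). ∎

## 5. Proof of Theorem B(c) and (d)

### Algebraic structure

We use the recognition theorem of Bourke and Garner [BG, Theorem 6]. Consider a double category over the double category of squares in $\mathcal C$, with the same objects and horizontal arrows as $\mathcal C$. It is the double category of algebras of an algebraic weak factorization system provided that:

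- the forgetful functor $V$ from vertical arrows and squares to $\mathcal C^\to$ is strictly monadic;
- for each vertical arrow $g:X\to Y$, the square $(g,1_Y):g\to1_Y$ belongs to the double category.

The right class of the underlying weak factorization system consists of the retracts of arrows in the image of $V$.

For each $m\in M$, fix a decomposition $m=pe$ and a pushout square $z\to p$ with $z\in I$. Call a square $z\to g$ *active* if it factors through one of these squares $z\to p$. The active squares form a set $\mathrm{Act}(g)$, functorially in $g$. Call $g$ *separated* if, for every square $m\to g$ with $m=pe\in M$, the top morphism factors through $e$.

Since $e$ is epic and $z\to p$ is a pushout, $g\in M^\square$ if and only if $g$ is separated and all its active squares have diagonals.

An *algebra* is a separated $g$ with a chosen diagonal $\sigma_g(u,v)$ for each active square $(u,v)$. A *homomorphism* is a square preserving these choices. The forgetful functor $V:\mathrm{Alg}\to\mathcal C^\to$ has image $M^\square$ on objects.

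**Composition.** Let $g:X\to Y$ and $h:Y\to Z$ be algebras. Then $hg\in M^\square$. For an active square $(u,v):z\to hg$, put
$$\sigma_{hg}(u,v)=\sigma_g\bigl(u,\sigma_h(gu,v)\bigr).$$
To see that this is defined, extend $(u,v)$ to $(a,b):p\to hg$. The square $(gu,v):z\to h$ is active. Its chosen diagonal and $ga$ induce a morphism $d:\operatorname{cod}p\to Y$. The square $(a,d):p\to g$ shows that $(u,\sigma_h(gu,v))$ is active.

Identity arrows have unique algebra structures. The formula is associative, unital and compatible with homomorphisms, and $(g,1_Y)$ is a homomorphism. It remains to prove that $V$ is strictly monadic.

**Limits and split coequalizers.** A limit of separated arrows is separated, since factorizations through $e$ are unique. For a diagram of algebras, the chosen diagonals are compatible and induce a unique structure on the limit. Thus $V$ strictly creates limits.

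Let $\mathrm{Diag}(g)$ be the set of active squares equipped with a diagonal. An algebra structure is a section of the natural map $\mathrm{Diag}(g)\to\mathrm{Act}(g)$. Suppose a pair of homomorphisms $g_1\rightrightarrows g_2$ has a split coequalizer $g_2\to g$ in $\mathcal C^\to$. Then $g$ is a retract of $g_2$, so it is separated.

Both $\mathrm{Act}$ and $\mathrm{Diag}$ preserve the split coequalizer. Hence there is a unique structure on $g$ making $g_2\to g$ a homomorphism. This is a coequalizer of algebras because $\mathrm{Act}(g_2)\to\mathrm{Act}(g)$ is surjective.

By the general adjoint functor theorem and Beck's theorem, we now need only a solution set for each $f:A\to B$.

**The solution set.** Take a square $(a,b):f\to g$ into an algebra. Pull $g$ back along $b$, which is a pullback of algebras $g\to1_Y\leftarrow1_B$. We may thus assume that $g:X\to B$ and $b=1$.

By recursion on height, define a closed set $K\subseteq U_\lambda(f)$ and a $K$-family in $X$ starting with $a$. A cell $c=(\alpha,\partial c,q,z,u,v)$ is put in $K$ when:

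- $\partial c\subseteq K$;
- the morphism $|\partial c|\to X$ already constructed has the form $\bar xq$;
- $(\bar xu,v):z\to g$ is active.

We assign to $c$ the solution $\sigma_g(\bar xu,v)$. The result is a morphism $x:|K|\to X$ with $x\iota=a$ and $gx=r_K$.

Let $k:|K|\to N$ be the wide pushout of all $\mathcal E$-quotients through which $x$ factors. Write $x=nk$ and $r=gn$.

The arrow $r$ is separated. Indeed, given a square $m\to r$ with $m=pe$, let $e':N\to N'$ be the pushout of $e$ along its top morphism. Since $g$ is separated, $n$ factors through $e'$. By maximality of $k$, the morphism $e'$ is invertible.

Now let $(u,v):z\to r$ be active. By (S), there are a stage $|K_\alpha|\xrightarrow qQ\xrightarrow yN$ of $k$ and a morphism $u_0$ with $yu_0=u$. Then $c=(\alpha,K_\alpha,q,z,u_0,v)$ is a cell. It belongs to $K$, because $x$ restricts to $nyq$ on $|K_\alpha|$ and $(nu,v):z\to g$ is active.

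Choose such a $c$ and put $\sigma_r(u,v)=k\chi_c$. This is a solution of $c$ over $yq$, so $k\chi_cz=u$. Moreover,
$$rk\chi_c=v,\qquad nk\chi_c=\sigma_g(nu,v).$$
Thus $r$ is an algebra, $(n,1):r\to g$ is a homomorphism, and $(a,1)$ factors through it by $(k\iota,1)$.

For fixed $f$ there is only a set of possible triples $(K,k,\sigma_r)$, and $r$ is determined by $rk=r_K$. This is the required solution set, and (c) follows.

### Orthogonal systems

For $m:P\to P'$, the codiagonal is $\nabla m:P'\amalg_PP'\to P'$. Lifting against $\nabla m$ expresses uniqueness of lifts against $m$. Hence $M^\perp=(M\cup\nabla M)^\square$.

If $m=pe$ with $e$ epic and $p$ a pushout of $z$, then $\nabla m\cong\nabla p$ is a pushout of $\nabla z$. So (a) applies to $M\cup\nabla M$. Lifts of members of this class against $M^\perp$ are unique, since codiagonals are epic. Unique lifting passes to pushouts, transfinite composites and retracts. This proves (d). ∎

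## 6. Proof of Theorem C

Choose $I$ as in Section 2. A *presentation* of type $z:C\to D$ in $I$ is a pair
$$\pi=(e:P_0\to P_1,\ w:C\to P_1)$$
with $e$ epic. It presents the morphism $m(\pi):P_0\to P_1\amalg_CD$. Presentations of type $z$ form a full subcategory of the locally presentable category $(0\to C)/\mathcal C^\to$, closed under directed colimits. The functor $m(-)$ preserves these colimits. We may assume that $M$ is closed under isomorphism.

**Lemma 6.1.** *Let $\pi=\operatorname{colim}\pi_i$ be a directed colimit of presentations of type $z$. A square $m(\pi)\to g$ has a diagonal if all its restrictions $m(\pi_i)\to g$ do.*

*Proof.* Let $a$ be the top morphism. Its restrictions factor through the $e_i$, uniquely and hence compatibly. So $a=\bar ae$. Take a diagonal for any one $i$ and restrict it to $D$. This restriction agrees with $\bar a$ on $C$, and together they induce the required diagonal. ∎

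Let $\kappa$ be an uncountable regular cardinal such that $\mathcal C$ is locally $\kappa$-presentable and the domains and codomains of $I$ are $\kappa$-presentable. Call $\pi$ *small* if $P_0$ and $P_1$ are $\kappa$-presentable.

Every presentation is a $\kappa$-directed colimit of small ones. To see this, apply Lemma 2.1, pass to a directed diagram [AR, 1.21], and factor $w$ through one of its terms.

### The equivalence

The implication (2)⇒(1) is trivial. For (1)⇒(3), take $\kappa$ such that the domains and codomains of $J$ are $\kappa$-presentable.

Assume (3), with $\kappa$ enlarged as above. Let $J$ be a representative set of the morphisms $m(\pi)\in\mathrm{Cof}(M)$ with $\pi$ small. We show that $J^\square\subseteq M^\square$. The first step is a reduced product argument of the kind used for injectivity classes; compare [RAB] and [H05, Proposition 1.9].

Let $m=m(\pi)\in M$. Write $\pi=\operatorname{colim}\pi_i$ as above, and put $m_i=m(\pi_i)$.

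*Claim. For each $i$ there is $j\ge i$ such that, for every $g\in M^\square$ and every square $m_j\to g$, the restriction $m_i\to g$ has a diagonal.*

Suppose not, and choose a counterexample $m_j\to g_j$ for each $j\ge i$. Put
$$G_j=\prod_{l\ge j}g_l,\qquad G=\operatorname*{colim}_{j\ge i}G_j,$$
with projections as transition maps. By (3), $G\in M^\square$. The squares $m_j\to m_l\to g_l$ give compatible squares $m_j\to G_j$, and hence a square $m\to G$.

This square has a diagonal, so its restriction $m_i\to G$ does too. The domain and codomain of $m_i$ are $\kappa$-presentable, so $m_i\to G_j$ has a diagonal for some $j\ge i$. Projecting to $g_j$ gives a contradiction. The claim is proved.

Starting from any $i=i_0$, apply the claim repeatedly to get $i_0\le i_1\le\cdots$. The presentation $\pi'=\operatorname{colim}_n\pi_{i_n}$ is small. By Lemma 6.1, $m(\pi')$ lifts against $M^\square$, so it lies in $\mathrm{Cof}(M)$ by Theorem A.

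Thus each $m_i\to m$ factors through a member of $J$. Lemma 6.1 now shows that $m$ lifts against $J^\square$, as required.

Finally, each cell complex uses only a set of members of $M$. So $J\subseteq\mathrm{Cof}(M_0)$ for some set $M_0\subseteq M$, and (2) follows.

### Vopěnka's principle

The principle says that every proper class of structures of one signature has two distinct members with an elementary embedding between them. It fails exactly when there is a proper class $\mathcal G$ of graphs whose only homomorphisms are identities [AR, Chapter 6 and Appendix]. Here a graph is a set with a binary relation.

**Suppose the principle holds.** We first recall why every class of objects in a locally presentable category then has a weakly initial subset. Otherwise choose objects $X_\alpha$ in the class, for all ordinals $\alpha$, with no morphism $X_\alpha\to X_\beta$ for $\alpha<\beta$. Regard them as structures through a full embedding in a presheaf category, and adjoin $(\alpha,<)$ to $X_\alpha$ as a new sort. An embedding between two distinct such structures must increase the index, which is a contradiction.

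For each small presentation $\pi_0$, apply this to the class of morphisms $\pi_0\to\pi$ with $m(\pi)\in M$, viewed in the category under $\pi_0$. There is only a set of such $\pi_0$ up to isomorphism. We obtain a set $M_0\subseteq M$ such that every such $\pi_0\to\pi$ factors through some $\pi'$ with $m(\pi')\in M_0$. Lemma 6.1 gives $M_0^\square=M^\square$.

**Suppose the principle fails.** We adapt the usual rigid-class construction from [AR, Chapter 6]. In the locally finitely presentable category $\mathbf{Gra}\times\{0<1\}$, let
$$M=\{(G,0)\to(G,1):G\in\mathcal G\}.$$
These morphisms are pushouts of $(\varnothing,0)\to(\varnothing,1)$, so they are finitely presentable. An object $(H,0)$ is $M$-injective exactly when no member of $\mathcal G$ maps to $H$.

Given a regular $\kappa$, choose $G\in\mathcal G$ with at least $\kappa$ vertices. Then $(G,0)$ is not injective. It is the $\kappa$-directed colimit of the objects $(H,0)$, where $H$ runs over the induced subgraphs with fewer than $\kappa$ vertices. By rigidity, all of these are injective.

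So (3) fails for $M$. It also fails for Hébert's enlargement $N$, which has the same injective objects. ∎

## 7. Examples and applications

**Example 7.1 (spaces).** Let $M$ consist of all maps $X\to X\cup_{\{0,1\}}[0,1]$ that attach an arc to a *connected* space $X$. These are pushouts of a single map. Apply Proposition 2.2(3) to surjections and embeddings in $\mathbf{Top}$. Theorem B gives functorial cellular factorizations and an algebraic system. The $M$-injective spaces are those whose components are path-connected.

This system is not generated by a set together with a class of epimorphisms. All members of $\mathrm{Cof}(M)$ are embeddings, so its epimorphisms are invertible. It therefore suffices to exclude $J^\square=M^\square$ for a set $J$.

Suppose there is such a set, and choose $\kappa\ge2^{\aleph_0}$ bounding the sizes of its domains. Let $Z$ have $\kappa^+$ points, with the subsets of size at most $\kappa$ as its proper closed sets. Every subspace of size at most $\kappa$ is discrete, hence $M$-injective, hence $J$-injective. So $Z$ is $J$-injective. But $Z$ is connected and all its paths are constant, so it is not $M$-injective.

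**Example 7.2 (beyond quasi-presentable classes).** Assume that Vopěnka's principle fails, and take $\mathcal G$ as in Section 6. In $\mathbf{Gra}\times\mathbf{Set}$, let $M$ consist of the maps to the terminal object
$$m_G:(G,\varnothing)\to(1,1)\qquad(G\in\mathcal G).$$
Each is an epimorphism onto $(1,\varnothing)$ followed by a finitely presentable morphism. So Theorem A applies.

Fix a regular $\mu$, and choose $G\in\mathcal G$ with at least $\mu$ vertices. By rigidity, the only cell that can be attached to $(G,\varnothing)$ is $m_G$ itself. Hence every member of $\mathrm{Cof}(M)$ with this domain is invertible or factors through $m_G$.

A morphism factoring through $m_G$ is not epic, as its second component shows. Nor is it $\mu$-presentable: it collapses all of $G$, whereas a pushout of a map between $\mu$-presentable graphs is injective outside a set of fewer than $\mu$ vertices.

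So if $n\in\mathrm{Cof}(M)$ is epic or $\mu$-presentable, every pushout of $n$ to $(G,\varnothing)$ is invertible. Thus $n$ lifts against $m_G$. But $m_G\notin M^\square$, since it is not invertible and so does not lift against itself. Hence no quasi-presentable class generates this system.

**Example 7.3 (the order cannot be reversed).** Let $T_\alpha$ be the graph $(\alpha,<)$, and let $M$ consist of the inclusions $T_\alpha\to T_{\alpha+1}$. Each first adds an isolated vertex and then adds edges. So it has the form $ep$, with $p$ finitely presentable and $e$ epic.

An $M$-injective graph receives a homomorphism from every $T_\alpha$, by recursion. For large $\alpha$ this homomorphism is not injective, so the graph has a loop. On the other hand, attaching a member of $M$ never creates a loop. So $X$ has no loop whenever $\varnothing\to X$ lies in $\mathrm{Cof}(M)$. Thus $\varnothing\to1$ has no $(\mathrm{Cof}(M),M^\square)$-factorization.

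**Corollary 7.4.** *Over any ring, the conclusions of Theorem A hold for every class of module homomorphisms whose cokernels form a set up to isomorphism.*

*Proof.* For each cokernel $T$, choose an exact sequence $0\to C\to D\to T\to0$ with $D$ free. Every monomorphism with cokernel $T$ is a pushout of $C\to D$. Now factor each homomorphism through its image. ∎

For arbitrary classes of maps of simplicial sets, the existence of homotopy localizations is equivalent to the weak Vopěnka principle [CG]. A bound on relative size gives a strict localization functor without that principle.

**Corollary 7.5.** *Let $S$ be any class of inclusions $A\subseteq B$ of simplicial sets such that the cardinalities of $B\setminus A$ are bounded. There are a functor $L$ and a natural $S$-local equivalence $X\to LX$, with $LX$ an $S$-local Kan complex.*

*Proof.* Let $M$ consist of the horn inclusions and the pushout-products of members of $S$ with the maps $\partial\Delta^n\to\Delta^n$. These inclusions again have complements of bounded size. Such an inclusion $A\subseteq B$ is a pushout of $A\cap D\subseteq D$, where $D$ is generated by $B\setminus A$. So Theorem A applies.

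Define $L$ by factoring $X\to1$. The $M$-injective objects are exactly the $S$-local Kan complexes. For each such $Z$, the maps $i$ for which $\mathrm{Map}(i,Z)$ is a trivial fibration include $M$ and are closed under pushout and transfinite composition. They therefore include $X\to LX$. ∎
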